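\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\covol}{\operatorname{covol}}

\begin{document}
\title{How many pairs of points in the plane have bounded height?}
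\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count rational points on the Hilbert scheme of two points in the projective plane, ordered by the heights $H_{s,t}$ of Kass and Thorne. Their asymptotic formula holds for $s>t$. We prove one on the whole ample cone, with four further terms and with a smaller error term for every $(s,t)$.

For the smoothed count we determine the best possible error exponent, for all but countably many ratios $s/t$, in terms of the zeros of the Riemann zeta function. The proofs combine the geometry of numbers with a meromorphic continuation of the height zeta function in two variables.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the rational points of bounded height on the \emph{Hilbert scheme} $\Hilb^2=\Hilb^2(\P^2)$. For $Z\in\Hilb^2(\Q)$, let $I_Z(e)$ be the lattice of integral ternary forms of degree $e$ that vanish on $Z$, the monomials being orthonormal. Its covolume is a height for a divisor class $D_e$. Kass and Thorne \cite{KT} attach to the class $(s-t)D_1+tD_2$, which is ample exactly when $s,t>0$, the functions
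\[
H_{s,t}(Z)=(\covol I_Z(1))^{s-t}(\covol I_Z(2))^t,\qquad
N_{s,t}(B)=\#\{Z: H_{s,t}(Z)\le B\}.
\]
Their main theorem is the estimate
\begin{equation}\label{eq:KT}
N_{s,t}(B)=c_{s,t}B^{3/t}+O(B^{2/t}+B^{3/s}\log B),
\end{equation}
which determines the order of growth when $s>t$. We prove the following.

\begin{tm}\label{thm:main}
For all $s,t>0$ and $\eps>0$ we have
\[
N_{s,t}(B)=c_1B^{\frac3t}+c_2B^{\frac2s}+c_3B^{\frac5{s+2t}}
+(c_4\log B+c_5)B^{\frac3{s+t}}+O(B^{\vartheta+\eps}),
\]
where the constants depend on $s,t$, where $c_1=c_{s,t}>0$, and where
\begin{equation}\label{eq:theta}
\vartheta=\max\Big(\frac1s,\ \frac{21}{6s+8t},\ \frac9{s+5t},\ \frac4{3t}\Big).
\end{equation}
Each of the four exponents occurs whenever it exceeds $\vartheta$. Namely, $c_2>0$ for $\frac st<\frac{10}7$, $c_3>0$ for $\frac12<\frac st<\frac74$, and $c_4<0$ for $\frac12<\frac st<1$.
\end{tm}

The maximum in \eqref{eq:theta} passes from one entry to the next at $s/t=\frac8{15},1,\frac74$, and it is always less than $\max(\frac3{2t},\frac3s)$. Formulas for $c_1,\dots,c_4$ are given in \eqref{eq:constants}. For the Pl\"ucker embedding by conics, where \eqref{eq:KT} gives only $O(B^3\log B)$, we obtain
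\[
N_{1,1}(B)=c_1B^3+c_2B^2+c_3B^{5/3}+O(B^{3/2+\eps}),\qquad c_1,c_2,c_3>0.
\]
The term $B^{2/s}$ comes from the divisor $E$ of nonreduced subschemes. It dominates when $s/t<2/3$, so the main term of \eqref{eq:KT} is not the right one on the whole cone. By Weil's height machine we get:

\begin{co}
For every projective embedding of $\Hilb^2$, of class $(s-t)D_1+tD_2$ say, the number of rational points of height at most $B$ is $\asymp B^{\max(3/t,\,2/s)}$ as $B\to\infty$.
\end{co}

With a smooth cutoff we can find the true error exponent. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta$, and put
\[
\gamma=\max\Big(\frac\Theta s,\ \frac{3+\Theta}{s+2t},\ \frac\Theta t\Big).
\]
For $W\in C_c^\infty(0,\infty)$ let $N_W(B)=\sum_ZW(H_{s,t}(Z)/B)$.

\begin{tm}\label{thm:smooth}
Let $s,t>0$.
\begin{enumerate}[(a)]
\item There are polynomials $Q_\alpha$, depending on $s,t,W$, such that
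\[
N_W(B)=\sum_{\alpha\in\{\frac3t,\,\frac2s,\,\frac5{s+2t},\,\frac3{s+t}\}}B^\alpha Q_\alpha(\log B)+O(B^{\gamma+\eps}).
\]
\item For $s/t$ outside a countable set, $\gamma$ is best possible. That is, for each $\gamma'<\gamma$ there is a $W$ such that no finite linear combination of functions $B^\alpha(\log B)^j$, with $\alpha\in\R$ and $j\in\Z_{\ge0}$, approximates $N_W(B)$ to within $O(B^{\gamma'})$. The same holds for $N_{s,t}(B)$.
\end{enumerate}
\end{tm}

Both theorems are unconditional. Any information on $\Theta$, such as the bound $\Theta\le7/8$ announced in \cite{OAI} or the Riemann hypothesis, can be inserted into Theorem \ref{thm:smooth}. For the sharp cutoff we do not close the gap between $\gamma$ and $\vartheta$. Counting the $Z$ on a single coordinate line is already the sphere problem for primitive vectors. Our $4/3$ is the exponent of Chen and Vinogradov for the sphere problem; see \cite{BK} for its history and the exponent $55/42$.

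\medskip
\emph{Summary of the proof.} As in \cite{KT}, we send $Z$ to the line that it spans. A line is a primitive lattice $\Lambda\subset\Z^3$ of rank two, and the points above it are the primitive binary quadratic forms on $\Lambda$. The error made in counting these forms depends on the shape of $\Lambda$. Instead of bounding it for each $\Lambda$, we evaluate its sum.

The zeta function of a fiber is an Epstein zeta function, whose expansion as $\Lambda$ degenerates has three terms. These produce the exponents $\frac2s$, $\frac3{s+t}$ and $\frac5{s+2t}$, and in Section \ref{sec:zeta} they lead to a continuation of the height zeta function. The lattice point estimates of Section \ref{sec:gon} allow us to pass to a sharp cutoff in Section \ref{sec:proof}. In Section \ref{sec:smooth} we show that every nontrivial zero of $\zeta$ gives three polar lines.

\medskip
\emph{Comparison to earlier work.} The closest result is \eqref{eq:KT}. It is remarked in \cite{KT} that \cite{LDTT} lowers the exponent $2$ on each fiber to $3/2$, without enlarging the range $s>t$. Le Rudulier \cite{LR}, building on Schmidt \cite{Sch95}, found the leading term for an anticanonical height, which corresponds to $s=0$; see \cite{BDLPR} for other surfaces. There are general theorems on leading terms for flag varieties such as $E$ \cite{FMT}, for bundles over them \cite{ST,TTT}, and for equivariant compactifications \cite{TTT}. What we add to that line of work is the lower order terms and the size of the error. Lower order terms and zeros of $\zeta$ were studied for a singular cubic surface in \cite{BSD}.

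Several of our tools are borrowed. Summing the zeta functions of the fibers is the method of \cite{ST,Mar}. Series over rank two sublattices weighted by shape go back to Maass \cite{Maa}; see also \cite{Sch98}. Lemma \ref{lm:cusp} is an expansion of Chowla--Selberg type. The proof of Lemma \ref{lm:43} uses a gap argument of G\"otze \cite{Got}. For a fixed rational ellipsoid a better exponent is known \cite{CCU}, but we need uniformity in the ellipsoid.

Implied constants may depend on $s,t,\eps$ and on the cutoff functions, and $\eps$ may change from line to line. We write $e(z)=e^{2\pi iz}$.

\section{Background on the Hilbert scheme}\label{sec:background}

\subsection{Points as binary quadratic forms}
Let $S(e)$ be the lattice of integral forms of degree $e$ in $X_0,X_1,X_2$. Let $\Lambda\subset\R^3$ be any lattice of rank two, with covolume $L=L(\Lambda)$ and real span $\Pi$. If $\ell$ is a linear form of norm one vanishing on $\Pi$, the Gram determinant of $X_0\ell,X_1\ell,X_2\ell$ is
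\begin{equation}\label{eq:delta}
\delta=1-(\ell_0^2\ell_1^2+\ell_0^2\ell_2^2+\ell_1^2\ell_2^2)+2\ell_0^2\ell_1^2\ell_2^2\in[\tfrac23,1].
\end{equation}
For a quadratic form $q$ on $\Pi$, let $\|q\|$ be the least norm of an extension of $q$ to $\R^3$. Let $\cQ=\cQ_\Lambda$ be the lattice of forms that are integer valued on $\Lambda$, with the Euclidean norm
\[
|q|=L\delta^{1/2}\|q\|.
\]
Its isometry class does not change when $\Lambda$ is scaled.

If $\Lambda\subset\Z^3$ is primitive, with primitive integral equation $\ell$, then restriction identifies $S(2)/\ell S(1)$ with $\cQ$. By \cite[Sections 2.1 and 3]{KT}, the points $Z\in\Hilb^2(\Q)$ correspond bijectively to the pairs $(\Lambda,\pm q)$ with $\Lambda\subset\Z^3$ and $q\in\cQ_\Lambda$ primitive. Moreover $\covol I_Z(1)=L$ and $\covol I_Z(2)=L^3\delta^{1/2}\|q\|$. Thus, with $H=H_{0,1}$,
\begin{equation}\label{eq:height}
H(Z)=L|q|,\qquad H_{s,t}(Z)=L^sH(Z)^t=L^{s+t}|q|^t.
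\end{equation}
The quotient $S(2)/\ell S(1)$ has covolume $L^{-3}\delta^{-1/2}$, so $\cQ$ has covolume $\delta$. Its dual lies in the dual of $S(2)$, which is $\Z^6$. Hence, for primitive $\Lambda$,
\begin{equation}\label{eq:integral}
L^2\delta\,|\xi|^2\in\Z\qquad(\xi\in\cQ^*).
\end{equation}

\subsection{Coordinates}
Given a basis $p,v$ of $\Lambda$, write $p=|p|e_1$ and $v=xp+y|p|e_2$, with $(e_1,e_2)$ an orthonormal frame and $y>0$. Then $y=y(p)=L/|p|^2$. If $p$ is a shortest vector then $y(p)\ge\sqrt3/2$, and independent $p,p'\in\Lambda$ satisfy $y(p)y(p')\le1$. For any $\eta>0$, the number of primitive $p\in\Lambda$ with $y(p)\ge\eta$ is $O(1+1/\eta)$.

Write $q=(a,b,c)$ if $q(mp+nv)=cm^2+bmn+an^2$. Let $z_1,z_2$ be the coordinates on $\Pi$ given by the frame, and put $\mathsf N(A,B,C)=\delta^{1/2}\|Az_2^2+Bz_1z_2+Cz_1^2\|$. This Euclidean norm depends smoothly on the frame, and a substitution gives
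\begin{equation}\label{eq:coords}
|q|=\mathsf N\big((a-bx+cx^2)/y,\ b-2cx,\ cy\big).
\end{equation}
In the dual coordinates, $\cQ^*$ consists of the vectors
\begin{equation}\label{eq:dual}
\big(a'y,\ b'+a'x,\ (c'+2b'x+a'x^2)/y\big),\qquad a',b',c'\in\Z.
\end{equation}
Let $g_1,g_2,g_3$ be the Gram--Schmidt lengths of the standard basis for $\mathsf N$. They are smooth positive functions of the flag $(\R p,\Pi)$. We have $g_1g_2g_3=\delta$, first for rational flags and then by continuity for all. Let $\ev_p=(p_ip_j)_{i\le j}\in\R^6$ and $\beta(p)=|\ev_p|$. The functional $\xi_0\colon q\mapsto c=q(p)$ has length
\begin{equation}\label{eq:xi0}
|\xi_0|=\frac1{g_3y}=\frac{\beta(p)}{L\delta^{1/2}}.
\end{equation}

Suppose $y\ge\frac12$. By \eqref{eq:coords} and \eqref{eq:dual}, nonzero vectors of $\cQ$ or $\cQ^*$ have length $\gg1/y$, and the number of them of length at most $r$ is
\begin{equation}\label{eq:box}
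\ll ry+r^2y+r^3.
\end{equation}
Vectors of $\cQ^*$ outside $\Z\xi_0$ have length $\gg1$. So do nonsingular $q\in\cQ$, since $|q|^2\gg|b^2-4ac|$.

The nonzero singular forms are the multiples of $(1,0,0)$, as $\pm p$ runs over the primitive vectors of $\Lambda$. Thus $E(\Q)$ is the set of rational flags. For such a $Z$, the lattice $I_Z(2)$ is the kernel of the surjection $S(2)\to\Z^2$, $f\mapsto(f(p),\partial_vf(p))$. Hence
\begin{equation}\label{eq:HE}
H(Z)=g_1|p|^2=\frac{|\ev_p\wedge(p_iv_j+p_jv_i)_{i\le j}|}{|p\times v|}\qquad(Z\in E(\Q)).
\end{equation}

Finally, we shall use the bound
\begin{equation}\label{eq:flags}
\#\{p,\ell\in\Z^3\setminus0:\ p\cdot\ell=0,\ |p|\le P,\ |\ell|\le T\}\ll(PT)^{2+\eps}.
\end{equation}
If some $p_i\ell_i\ne0$, it follows by fixing the other four coordinates and using the divisor bound. Otherwise $p$ and $\ell$ each have a zero coordinate, and it is trivial.

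\section{Lattices and the geometry of numbers}\label{sec:gon}

We first give two estimates for $n_\Lambda(r)=\#\{q\in\cQ_\Lambda:|q|\le r\}$. In the first we keep the contribution of $\Z\xi_0$ as a second main term. For $\lambda>0$ put
\[
\Upsilon(\lambda)=\frac3{4\lambda}\sum_{c\in\Z,\ |c|\le\lambda}\Big(1-\frac{c^2}{\lambda^2}\Big)-1
=\frac{3m}{2\lambda}-\frac{m^3}{2\lambda^3}+\frac m{8\lambda^3}-1,\qquad m=\lfloor\lambda\rfloor+\tfrac12.
\]
This function is continuous, with $\Upsilon(\lambda)\ll\min(\lambda^{-1},\lambda^{-2})$ and $\Upsilon'(\lambda)\ll\lambda^{-2}$.

\begin{lm}\label{lm:32}
If $y\ge\frac12$ and $r\gg1$, then
\[
n_\Lambda(r)=\frac{4\pi r^3}{3\delta}\Big(1+\Upsilon\Big(\frac r{g_3y}\Big)\Big)+O\big(r^{3/2}+ry\log(2+r)\big).
\]
The number of singular $q$ with $|q|\le r$ is bounded by the same error term.
\end{lm}

\begin{proof}
By \eqref{eq:box} we may assume $r\ge2$. Call the main term $\Sigma(r)$. It is the total area of the sections of the ball by the planes $\xi_0=c$, $c\in\Z$, divided by $\delta|\xi_0|$. In particular $\Sigma'(r)\ll r^2+ry$.

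Fix a smooth radial probability density $\varrho$ supported in the unit ball, and let $K=r^{1/2}$. The indicator function of our ball lies between the convolutions of $K^3\varrho(K\,\cdot)$ with those of the balls of radii $r\pm1/K$. Apply Poisson summation to these. The frequencies in $\Z\xi_0$ give the integrals over the planes above, so they contribute an amount between $\Sigma(r-2/K)$ and $\Sigma(r+2/K)$. The Fourier transform of the ball is
\begin{equation}\label{eq:ball}
-\frac{r\cos(2\pi r|\xi|)}{\pi|\xi|^2}+O(|\xi|^{-3}).
\end{equation}
The other frequencies have length $\gg1$, so by \eqref{eq:box} they contribute $O(rK+ry\log2K)$. This proves the formula. The nonzero singular forms number $\ll\sum_{a\ll ry}(1+r/a)$, by our bound for the number of $p'$ with $y(p')\gg a/r$.
\end{proof}

\begin{lm}\label{lm:43}
If $\Lambda\subset\Z^3$ is primitive, $y\ge\frac12$ and $r\gg L^4$, then
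\[
n_\Lambda(r)=\frac{4\pi r^3}{3\delta}+O(r^{4/3+\eps}L^{2/3}y).
\]
\end{lm}

\begin{proof}
Note that $y\le L$. We may assume that $r$ is large. Smooth as before, now at scale $1/K_0$ with $K_0=r^{2/3}L^{-2/3}/y\gg1$. This changes the volume by $O(r^{4/3}L^{2/3}y)$. The error term in \eqref{eq:ball} contributes $O(y^3+\log r)$. After a smooth dyadic partition it remains to bound $rK^{-2}|\Sigma_K|$ for $1/y\ll K\le K_0r^\eps$, where
\[
\Sigma_K=\sum_{\xi\in\cQ^*}h(|\xi|^2/K^2)\,e(r'|\xi|),\qquad r'=r\pm1/K_0.
\]
Here $h$ is supported in a fixed compact subset of $(0,\infty)$ and has bounded derivatives. For $K\le r^{1/3}y$, \eqref{eq:box} gives $rK^{-2}\Sigma_K\ll r(K+y^2)$, which suffices.

Let $K>r^{1/3}y$. Put $D=L^2\delta$, $N=DK^2$ and $T=r'K$, so that $N\ll Tr^\eps$. Define
\[
\theta(\tau)=\sum_{\xi\in\cQ^*}e(\tau|\xi|^2)e^{-2\pi|\xi|^2/K^2},\qquad
G(\alpha)=\sum_{n}e^{2\pi n/N}h(n/N)\,e\big(T\sqrt{n/N}-n\alpha\big).
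\]
By \eqref{eq:integral}, $\Sigma_K=\int_0^1\theta(D\alpha)G(\alpha)\,d\alpha$. We claim that for every interval $I$ of length one
\begin{equation}\label{eq:moments}
\int_I|\theta|^{4/3}\ll r^\eps K^2y^2,\qquad \int_0^1|G|^4\ll r^\eps(N^2+T^{3/2}).
\end{equation}
Granting this, H\"older's inequality finishes the proof:
\[
rK^{-2}\Sigma_K\ll r^\eps y^{3/2}\big(rK^{1/2}L+r^{11/8}K^{-1/8}\big)\ll r^{4/3+\eps}\big(L^{2/3}y+y^{11/8}\big).
\]

\emph{The first bound in \eqref{eq:moments}.} Expand $|\theta|^2$ as a sum over pairs $\xi+\eta,\xi$ and apply Poisson summation in $\xi$. This gives
\[
|\theta(\tau)|^2\ll K^3\sum_{z\in\Omega_\tau}e^{-\pi|z|^2/4},\qquad
\Omega_\tau=\{(\eta/K,\ K(q-2\tau\eta)):\eta\in\cQ^*,\ q\in\cQ\}.
\]
The lattice $\Omega_\tau\subset\R^6$ is self-dual for the standard symplectic form, so it is isometric to its dual. Its successive minima therefore satisfy $\lambda_4^2\ge\lambda_3\lambda_4\ge1$. It follows that $|\theta(\tau)|^{4/3}\ll K^2(1+\lambda_1(\tau)^{-2})$. Also $\lambda_1(\tau)\gg1/(Ky)$. So it is enough to show that $\{\tau\in I:\lambda_1(\tau)\le\mu\}$ has measure $O(\mu^2y^2)$ for small $\mu\gg1/(Ky)$.

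A nonzero vector of $\Omega_\tau$ of length at most $\mu$ has $\eta\neq0$, because $K\ge y$. Thus $1/y\ll|\eta|\le\mu K$. Divide the $\tau$ into classes according to the dyadic size $K'$ of $\eta$, and according to which of $O(1)$ narrow cones contains $\eta$. For two members of a class, the integer
\[
\langle q,\eta'\rangle-\langle q',\eta\rangle=2(\tau-\tau')\langle\eta,\eta'\rangle+O(\mu K'/K)
\]
is zero or at least one in absolute value. Here $\langle\eta,\eta'\rangle\asymp K'^2$ and $\mu K'/K\ll\mu^2$. So either $|\tau-\tau'|\ll\mu/(KK')$ or $|\tau-\tau'|\gg K'^{-2}$, and the class has measure $\ll(1+K'^2)\mu/(KK')$. The sum over $K'$ is $\ll\mu y/K+\mu^2\ll\mu^2y^2$.

\emph{The second bound.} The integral is a smoothly weighted sum of $e(f(n,j,k))$, where
\[
f=TN^{-1/2}\Delta_j\Delta_k\,n^{1/2},
\]
$\Delta_j$ is the difference operator of step $j$, and the four numbers $n_i=n,\,n+j,\,n+k,\,n+j+k$ are $\asymp N$. Terms with $jk=0$ give $O(N^2)$. Partition the rest smoothly into boxes $|j|\asymp J_1$, $|k|\asymp J_2$, and put $U=TJ_1J_2/N^2$. If $U\le r^\eps$, the box has $\ll r^\eps N^3/T\ll r^{2\eps}N^2$ terms.

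Otherwise rescale the box to unit size. Then $f/U$ has bounded derivatives, and its three first derivatives are $\asymp1$ in absolute value. So is its Hessian determinant. Indeed, the Hessian of $f$ is the restriction to the hyperplane $\sum\pm z_i=0$ of the diagonal form with entries $d_i=\mp\frac14TN^{-1/2}n_i^{-3/2}$. Its determinant $\prod d_i\sum d_i^{-1}$ has size
\[
T^3N^{-15/2}|\Delta_j\Delta_k\,n^{3/2}|\asymp U^3/(NJ_1J_2)^2.
\]
Apply Poisson summation in $n,j,k$. By integration by parts, we may discard all frequencies except those whose coordinates are nonzero integers of sizes $U/N$, $U/J_1$, $U/J_2$. There are $O(U^3/(NJ_1J_2))$ of these, and by stationary phase each contributes $O(NJ_1J_2U^{-3/2})$. The total is $O(U^{3/2})=O(T^{3/2})$.
\end{proof}

Next we sum over $\Lambda$. For a function $G(p,v)$ invariant under $v\mapsto v+p$, let $\cS(G)$ be its sum over primitive $p\in\Z^3$ and those $v\in\Z^3/\Z p$ for which $\Lambda=\Z p+\Z v$ is primitive of rank two.

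\begin{lm}\label{lm:planes}
Let $1\ll Y\ll L$, and let $G$ be supported where $L(\Lambda)\asymp L$ and $y\asymp Y$. Then $\cS(G)$ has $O(L^{3+\eps}/Y)$ nonzero terms. Suppose that $G\cdot1_{0\le x<\lceil Y\rceil}$ has total variation $O(A)$ on every line in $\R^6$ parallel to an axis. Then
\begin{align}
\cS(G)&=\frac1{\zeta(2)}\sum_{p\text{ primitive}}\int_{\R^3/\Z p}G\,dv+O(AL^{5/2+\eps}Y^{-3/2})\label{eq:one}\\
&=\frac1{\zeta(2)\zeta(3)}\int_{\R^3}\int_{\R^3/\Z p}G\,dv\,dp+O(AL^{5/2+\eps}Y^{-1/2}).\label{eq:two}
\end{align}
\end{lm}

\begin{proof}
Put $P=(L/Y)^{1/2}$ and $V=(LY)^{1/2}$. For primitive $p$ the map $v\mapsto p\times v$ is injective on $\Z^3/\Z p$, so the first claim is \eqref{eq:flags}. On the support with $0\le x<\lceil Y\rceil$, which covers $\lceil Y\rceil$ periods, we have $|p|\asymp P$ and $|v|\ll V$.

Let $f$ be supported in a ball of radius $O(V)$ in $\R^3$, with variation $O(A)$ on lines parallel to the axes. Replacing one sum at a time by an integral, we find for $d\ll V$ that
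\begin{equation}\label{eq:riemann}
\sum_{v\in v_0+d\Z^3}f(v)=d^{-3}\int f+O(AV^2/d^2).
\end{equation}
We detect primitivity of $\Lambda$ by $\sum_{d\mid p\times v}\mu(d)$. The condition $d\mid p\times v$ means $v\in\Z p+d\Z^3$, a union of $d$ cosets of $d\Z^3$. For $d\le V$ we use \eqref{eq:riemann}, with total error $\ll P^3Y^{-1}AV^2L^\eps\ll AP^4VL^\eps$. Completing the series $\sum\mu(d)d^{-2}$ costs $O(AP^4V)$. By \eqref{eq:flags} with $\ell=p\times v/d$, the terms with $d>V$ contribute $\ll AL^\eps\sum_{d>V}P^2(L/d)^2\ll AP^4VL^\eps$. This proves \eqref{eq:one}.

The integral over $v$ has variation $O(AV^3/Y)$ as a function of each coordinate of $p$. M\"obius inversion and \eqref{eq:riemann} in $p$ now give \eqref{eq:two}.
\end{proof}

\section{The height zeta function}\label{sec:zeta}

Put $\cZ(u,w)=\sum_ZL^{-u}H(Z)^{-w}$, and let $\cZ^\red$ be the sum over $Z\notin E$. For real $w>3$, the sum of $|q|^{-w}$ over nonsingular $q\in\cQ$ is $O(y)$ by \eqref{eq:box}. So by \eqref{eq:flags}, $\cZ^\red$ converges absolutely for $\Re w>3$, $\Re(u+w)>3$, and $\cZ$ does so for $\Re w>3$, $\Re u>2$.

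Call a function on a tube domain \emph{moderate} if it is holomorphic and grows at most polynomially while the real parts stay in a compact set. For values in a Fr\'echet space we require this of every seminorm. Write $\zeta^*(z)=(z-1)\zeta(z)$.

\begin{tm}\label{thm:zeta}
The function
\[
\cG(u,w)=(w-3)(u-2)(u+w-3)^2(u+2w-5)\,\zeta^*(u)\,\zeta^*(u+2w-3)\,\zeta(w)\,\cZ(u,w)
\]
extends to a moderate function on $\Re(u+w)>2$. On the part where $\Re w>1$, the same holds for $\cZ^\red$ without the factor $(u-2)\zeta^*(u)$.
\end{tm}

\subsection{Series over primitive planes}
Let $\Xi\subset\Z^3$ be a lattice of rank $n$, and $\psi$ a smooth function on the unit sphere of its span. Put
\[
\zeta_\Xi(z;\psi)=\sum_{m\in\Xi\setminus0}\psi(m/|m|)\,|m|^{-z}.
\]
Insert a smooth cutoff that vanishes near $0$, apply Poisson summation, and integrate by parts at the nonzero frequencies. This continues $\zeta_\Xi$ to $\C$, with at most a simple pole at $z=n$, of residue $\int\psi/\covol\Xi$. It also shows that in each vertical strip, for some $j$,
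\begin{equation}\label{eq:epstein}
(z-n)\zeta_\Xi(z;\psi)\ll\big((2+|z|)\covol\Xi\big)^j\|\psi\|_{C^j}.
\end{equation}
For a smooth function $\phi$ of real flags, let $\bar\phi(p)$ be its mean over the planes containing $p$, and let $\langle\phi\rangle$ be its mean over all flags. Define
\[
\cP(\phi,z)=\sum_{\pm p\in\Z^3\text{ primitive}}\bar\phi(p)|p|^{-z}=\frac{\zeta_{\Z^3}(z;\bar\phi)}{2\zeta(z)}.
\]
Its residue at $z=3$ is $2\pi\langle\phi\rangle/\zeta(3)$.

The group $\mathrm{GL}_3(\R)$ acts on the manifold of rank two lattices in $\R^3$. Let $\cB$ be the Fr\'echet space of smooth scale invariant functions on this manifold that are bounded together with all their iterated derivatives along $\mathfrak{gl}_3(\R)$. In our coordinates, $\mathfrak{gl}_3(\R)$ acts by combinations of $y\partial_x$, $y\partial_y$ and vector fields in the frame, with coefficients that are smooth functions of the frame. For $f$ on $(0,\infty)$ put
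\[
[f,\phi](\Lambda)=\sum_{\pm p\in\Lambda\text{ primitive}}f(y(p))\,\phi(\R p,\Pi).
\]
Since $O(1+1/\eta)$ terms have $y(p)\ge\eta$,
\begin{equation}\label{eq:inB}
(y\partial_y)^jf\ll_j\min(1,y^{1+\eps})\text{ for all }j\quad\Longrightarrow\quad[f,\phi]\in\cB.
\end{equation}
Fix a smooth $\chi\ge0$ that is $0$ on $(0,2]$ and $1$ on $[3,\infty)$. Define
\[
\Phi_{\nu,\phi}=[\chi(y)y^\nu,\phi],\qquad \omega(p,\Lambda)=\frac{\chi(4y(p))}{[\chi(4y),1](\Lambda)}.
\]
The denominator lies in $\cB$ and is at least $1$. The weights $\omega$ sum to $1$ over $\pm p$, vanish for $y\le\frac12$, and equal $1$ for $y\ge2$.

Let $\cE(\sigma,\Phi)=\sum\Phi(\Lambda)L(\Lambda)^{-\sigma}$, the sum being over primitive $\Lambda\subset\Z^3$.

\begin{pr}\label{pr:planes}
For $\Phi\in\cB$ and smooth $\phi$, the functions
\[
(\sigma-3)\cE(\sigma,\Phi),\qquad(\sigma-3)(\sigma-\nu-2)\zeta^*(\sigma-\nu)\cE(\sigma,\Phi_{\nu,\phi})
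\]
are moderate for $\Re\sigma>2$, $\nu\in\C$. Near any point of the line $\sigma=\nu+2$ in this domain,
\begin{equation}\label{eq:polar}
\cE(\sigma,\Phi_{\nu,\phi})=\frac6\pi\cdot\frac{\cP(\phi,2\sigma-3)}{\sigma-\nu-2}+\frac{\text{holomorphic}}{\sigma-3}.
\end{equation}
All this remains true if $\Phi$ and $\phi$ depend moderately on further variables.
\end{pr}

\begin{proof}
\emph{All sublattices.} Let $\cK(\sigma,\Phi)$ be the same series over all rank two $\Lambda\subset\Z^3$. Let $\Phi\in\cB$ or $\Phi=\Phi_{\nu,\phi}$. For large $\Re\sigma$,
\[
\cK(\sigma,\Phi)=\frac14\sum_{p\in\Z^3\setminus0}\ \sum_{v\in\Z^3/\Z p}\omega\,\Phi\,L^{-\sigma}.
\]
The summand vanishes unless the distance $V=y|p|$ from $v$ to $\R p$ is at least $|p|/2$. A displacement of $v$ by $h$ is effected by the linear map $z\mapsto z+(z\cdot e_2)h/V$, which fixes $p$. So the $j$th derivatives of the summand in $v$ are $O(V^{C-j})$, with $C$ independent of $j$. Apply Poisson summation in $v$. A frequency $\xi\in\Z^3\setminus0$ contributes $O((|p||\xi|)^{-j})$ for every $j$, and the sum of these terms is moderate. The zero frequency gives $\frac14\zeta_{\Z^3}(2\sigma-3;J)$, where
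\[
J(e_1)=\int_{e_2\perp e_1}\int_0^1\int_0^\infty\omega\,\Phi\,y^{1-\sigma}\,dy\,dx\,de_2.
\]
For $\Phi\in\cB$ this converges when $\Re\sigma>2$, so $(\sigma-3)\cK(\sigma,\Phi)$ is moderate there. For $\Phi=\Phi_{\nu,\phi}$ we have $J=2\pi\bar\phi\int_0^\infty\chi(y)y^{\nu+1-\sigma}dy$, whence
\begin{equation}\label{eq:K}
\cK(\sigma,\Phi_{\nu,\phi})=\frac{\pi\zeta(2\sigma-3)\cP(\phi,2\sigma-3)}{\sigma-\nu-2}+\frac{\text{moderate}}{\sigma-3}.
\end{equation}

\emph{Primitive sublattices.} M\"obius inversion over the lattices between a sublattice and its saturation gives $\cE(\sigma,\Phi)=\cK(\sigma,\mathsf T_\sigma\Phi)$, where
\[
\mathsf T_\sigma\Phi(\Lambda)=\sum_{\Lambda'\subset\Lambda}\mu(\Lambda/\Lambda')\,[\Lambda:\Lambda']^{-\sigma}\,\Phi(\Lambda').
\]
Here $\mu$ is multiplicative over primary components. For a prime $l$ it is $-1$ on $\Z/l$, it is $l$ on $(\Z/l)^2$, and it is $0$ on $l$-groups that are not elementary. For $\Re\sigma>2$ the coefficients are absolutely summable. As $\mathsf T_\sigma$ commutes with $\mathrm{GL}_3(\R)$, it acts boundedly on $\cB$. This proves the first claim, and also the second when $\Re\nu<0$.

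It remains to treat $\Re(\sigma+\nu)>2$. Fix a rational line in $\Lambda$. Passing to a sublattice of index $l$ multiplies its value of $y$ by $l$ in one case, and divides it by $l$ in the other $l$ cases. Passing to $l\Lambda$ does not change it. So on the term belonging to this line, $\mathsf T_\sigma$ multiplies $y^\lambda$ by
\[
m(\sigma,\lambda)=\prod_l\big(1-l^{-\sigma}(l^\lambda+l^{1-\lambda})+l^{1-2\sigma}\big)=\frac1{\zeta(\sigma-\lambda)\zeta(\sigma+\lambda-1)}.
\]
The transform $\tilde\chi(\lambda)=\int\chi(y)y^{-\lambda-1}dy$ continues to $\C$ with a single simple pole at $0$, and it decays rapidly in vertical strips. For large $\Re\sigma$, Mellin inversion gives $\mathsf T_\sigma\Phi_{\nu,\phi}=m(\sigma,\nu)\Phi_{\nu,\phi}+[f,\phi]$, with
\[
f(y)=\frac1{2\pi i}\int\big(m(\sigma,\lambda)-m(\sigma,\nu)\big)\tilde\chi(\lambda-\nu)y^\lambda\,d\lambda.
\]
There is no pole at $\lambda=\nu$, so we may integrate over $\Re\lambda=0$ or over $\Re\lambda=1+\eps$. Between these lines $m(\sigma,\lambda)$ is bounded as soon as $\Re\sigma\ge2+2\eps$. Also $\zeta^*(\sigma-\nu)m(\sigma,\nu)$ is moderate. By \eqref{eq:inB}, the function $\zeta^*(\sigma-\nu)[f,\phi]$ continues to a moderate $\cB$-valued function for $\Re\sigma>2$. The claims now follow from \eqref{eq:K}, since $m(\sigma,\sigma-2)=1/(\zeta(2)\zeta(2\sigma-3))$.

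With real parts in a compact set, each estimate used finitely many seminorms of $\Phi$ or $\phi$. This gives the last assertion.
\end{proof}

\subsection{The zeta function of a fiber}
Let $F_w(\Lambda)=\frac12\sum_{q\in\cQ\setminus0}|q|^{-w}$. This Epstein zeta function is holomorphic in $w$ apart from a simple pole at $w=3$, of residue $2\pi/\delta$. By \eqref{eq:height},
\begin{equation}\label{eq:ZE}
\zeta(w)\cZ(u,w)=\cE(u+w,F_w).
\end{equation}
Put $(\nu_1,\nu_2,\nu_3)=(w,1,3-w)$ and
\[
\phi_1=\frac{\zeta(w)}{g_1^w},\qquad
\phi_2=\frac{\sqrt\pi\,\Gamma(\frac{w-1}2)\zeta(w-1)}{\Gamma(\frac w2)\,g_1g_2^{w-1}},\qquad
\phi_3=\frac{2\pi\zeta(w-2)\,g_3^{3-w}}{(w-2)\,\delta}.
\]

\begin{lm}\label{lm:cusp}
We have $F_w=\sum_{j=1}^3\Phi_{\nu_j,\phi_j}+\Psi_w$, where $(w-1)(w-2)(w-3)\Psi_w$ is a moderate $\cB$-valued function on $\C$.
\end{lm}

\begin{proof}
Use \eqref{eq:coords} with $y>\frac12$, $|x|\le1$ and $\Re w>3$. The terms with $b=c=0$ give $y^w\phi_1$. For $c=0$ and $b\ge1$, apply Poisson summation in $a$. For $c\ge1$, apply it in $(a,b)$. The zero frequencies give $y\phi_2$ and $y^{3-w}\phi_3$, by the formulas
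\[
\int_\R(1+z^2)^{-w/2}dz=\frac{\sqrt\pi\,\Gamma(\frac{w-1}2)}{\Gamma(\frac w2)},\qquad
\int_{\R^2}(1+|z|^2)^{-w/2}dz=\frac{2\pi}{w-2}.
\]
Up to phases and powers of $b,c,y$, the other terms are the Fourier transforms of $\mathsf N(\cdot,1,0)^{-w}$ and $\mathsf N(\cdot,\cdot,1)^{-w}$ at the nonzero points $a'by$ and $cy(a'y,\,b'+a'x)$. These points have length $\gg y$. By integration by parts, away from the origin the transforms are entire in $w$ and decay rapidly with all derivatives, with constants polynomial in $w$ in vertical strips. So the sum of the other terms is $O(y^{-j})$ for every $j$, and so are its derivatives. Finally, the functions $(1-\chi(y))y^{\nu_j}\phi_j$ vanish for $y\ge3$, and have at most simple poles at $w=1,2,3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Insert Lemma \ref{lm:cusp} into \eqref{eq:ZE}, and apply Proposition \ref{pr:planes} with $\sigma=u+w$. The three values of $\sigma-\nu_j$ are $u$, $\sigma-1$ and $u+2w-3$, and $1/\zeta^*(\sigma-1)$ is moderate. Hence $(w-1)(w-2)\cG$ is moderate. For bounded $w\ne3$ and large $\Re u$, the series on the right of \eqref{eq:ZE} converges locally uniformly. So there are no poles along $w=1,2$, and we may divide by these two factors.

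For $\cZ^\red$ we replace $F_w$ by $F_w-[y^w,\phi_1]$. When $\Re w>1$ we have $[y^w,\phi_1]-\Phi_{w,\phi_1}\in\cB$ by \eqref{eq:inB}, so the term $j=1$ disappears.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\kappa=s/t$ and $X=B^{1/t}$, so that $N_{s,t}(B)=N_{\kappa,1}(X)$. Until we compute the constants we take $t=1$. We treat two counts at once. The first is that of all $Z$, with $\kappa>0$. The second, needed in Section \ref{sec:BM}, is that of reduced $Z$, with $\kappa>-1$. In the second case we use $\cZ^\red$, and we replace $1/s$ by $5/(2s+2t)$ in the definition of $\vartheta$.

Let $M(X)$ count the pairs $(\Lambda,\pm q)$ with $L^{1+\kappa}|q|\le X$, where $\Lambda$ is primitive and $q$ is nonzero, respectively nonsingular, but need not be primitive. Call a function $f$ of $X_1\in[X/2,2X]$ \emph{slow} if $(X_1\frac d{dX_1})^jf\ll_jX^C$ for all $j$, with $C$ independent of $j$. Write $f\preceq A$ if $f$ differs from a slow function by $O(X^\eps A)$.

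\begin{pr}\label{pr:slow}
For $X\ge2$ we have $M(X_1)\preceq X^\vartheta$.
\end{pr}

\begin{proof}
Take a smooth dyadic partition of unity $\sum_j\psi(z/2^j)=1$. For powers of two $L$ and $Y$, put $\varpi=\omega\,\psi(L(\Lambda)/L)\,\psi(y/Y)$. Let $n$ be the number of admissible $q$ with $|q|\le r=X_1L(\Lambda)^{-1-\kappa}$. Then $M$ is the sum of the pieces $M_{L,Y}=\frac18\cS(\varpi n)$.

Put $R=XL^{-1-\kappa}\asymp r$. A nonzero piece has $1\ll Y\ll L$ and $RY\gg1$, and in the reduced case it has $R\gg1$. So $L\ll X^{O(1)}$, and there are $O(\log^2X)$ pieces. We prove that
\begin{equation}\label{eq:three}
M_{L,Y}\preceq\begin{cases}
L^{5/2}(R^{3/2}+R^3)&\text{always},\\
L^3R^{3/2}&\text{if }R\ge1,\\
L^{11/3}R^{4/3}&\text{if }R\ge L^4.
\end{cases}
\end{equation}

In the region $0\le x<\lceil Y\rceil$ of Lemma \ref{lm:planes}, the basis dual to $p,v$ has lengths $O(1/P)$ and $O(1/V)$. So $\varpi$, $\delta$, $g_3$, $\log y$ and $\log L(\Lambda)$ have derivatives $O(1/P)$ in $p$ and $O(1/V)$ in $v$. A line meets the region in $O(1)$ intervals, so these functions have bounded variation along it.

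\emph{The first bound.} By \eqref{eq:coords}, every $q=(a,b,c)$ counted anywhere in the region has $|c|\ll R/Y$, $|b|\ll R$ and $|a|\ll RY$. The number of such nonzero triples is $O(A)$, with $A=RY+R^2Y+R^3$. For each of them, $L(\Lambda)^2$ and $|q|^2$ are rational functions of $(p,v)$ of bounded degree. Hence on any line $L(\Lambda)^{1+\kappa}|q|$ has a rational logarithmic derivative of bounded degree, and so has $O(1)$ intervals of monotonicity. Thus Lemma \ref{lm:planes} applies to $\varpi n$ with this $A$. Let $C$ be a large constant.

Suppose that $Y\le C(1+R)$. Then $R\gg1$ and $A\ll R^3$, and we use \eqref{eq:two}. Its main term is slow. Indeed, scaling $(p,v)$ by $X_1^{1/(2+2\kappa)}$ moves the dependence on $X_1$ from $n$ to the smooth weight and the Jacobian.

Suppose that $Y>C(1+R)$. We use \eqref{eq:one}, noting that $AY^{-3/2}\ll R^{3/2}$. Here $c=0$ and $\omega=1$, so $\varpi$ does not depend on $x$. For $b\ne0$, the sum over $a$ and the integral over $x\in[0,1]$ combine to an integral over $z=(a-bx)/y\in\R$. The height condition then reads $(y|p|^2)^{1+\kappa}\mathsf N(z,b,0)\le X_1$. For $b=0$, which occurs only in the first count, it reads $y^\kappa|p|^{2+2\kappa}|a|g_1\le X_1$. In both cases the integral over $y$ is that of a smooth weight, cut off at a multiple of a fixed power of $X_1$. It is therefore slow. The other variables range over sets of size $X^{O(1)}$, so the main term is slow.

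\emph{The second bound.} Insert Lemma \ref{lm:32}. Its error term contributes $O(X^\eps L^3R^{3/2})$. The volume term contributes a constant times $X_1^3$, which is slow. What remains is a multiple of $\cS(G)$, with $G=\varpi r^3\delta^{-1}\Upsilon(r/(g_3y))$. Since $G\ll RY^2$, we have $\cS(G)\ll X^\eps L^3RY$.

On the other hand, $|\Upsilon(\lambda)|+|\lambda\Upsilon'(\lambda)|\ll1/\lambda$, so \eqref{eq:one} applies with $A=R^2Y$. Scaling $y$ by $X_1^{1/(2+\kappa)}$ removes $X_1$ from the argument of $\Upsilon$, so the main term is slow. Thus $\cS(G)\preceq L^{5/2}R^2Y^{-1/2}$. The smaller of these two bounds is at most their geometric mean, which is $L^{11/4}R^{3/2}Y^{1/4}\ll L^3R^{3/2}$.

\emph{The third bound.} Sum Lemma \ref{lm:43} over the $O(L^{3+\eps}/Y)$ terms. The singular forms are covered by the estimate $O(ry\log(2+r))$ from the proof of Lemma \ref{lm:32}.

Now use the three bounds for $R\le L^{1/3}$, for $L^{1/3}\le R\le L^4$ and for $R\ge L^4$ respectively. For fixed $X$ the result is piecewise a power of $L$. So it is largest at one of the points $R\asymp L^{-1}$ (first count only), $R\asymp1$, $R\asymp L^{1/3}$, $R\asymp L^4$ or $L\asymp1$. The exponents of $X$ there are
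\[
\frac1\kappa,\qquad\frac5{2+2\kappa},\qquad\frac{21}{8+6\kappa},\qquad\frac9{5+\kappa},\qquad\frac43.
\]
For $\kappa>0$ the second is less than the third.
\end{proof}

We now identify the slow part. Let $k$ be smooth and supported in $[-\frac12,\frac12]$, with $\int k=1$ and $\int\tau^jk(\tau)d\tau=0$ for $1\le j<J$. Put $\hat k(z)=\int k(\tau)e^{z\tau}d\tau$. For $0<\eta\le1$, Proposition \ref{pr:slow}, Taylor's theorem and Mellin inversion give
\[
M(X)+O(X^{\vartheta+\eps}+\eta^JX^C)=\int M(Xe^{\eta\tau})k(\tau)d\tau
=\frac1{2\pi i}\int\zeta(w)\cZ(\kappa w,w)\hat k(\eta w)X^w\frac{dw}w,
\]
on a line far to the right.

We have $\vartheta>2/(1+\kappa)$. We also have $\vartheta\ge4/(2+\kappa)$, by the second entry of \eqref{eq:theta} if $\kappa\le1$ and by the last if $\kappa\ge1$. So Theorem \ref{thm:zeta} applies for $\Re w>\vartheta$, and the zeta factors that occur have arguments of real part greater than $1$. Move the line to $\Re w=\vartheta+\eps$, with $\eps$ small. The new integral is $O(X^{\vartheta+\eps}\eta^{-C'})$, with $C'$ independent of $J$. Near the poles, $\hat k(\eta w)=1+O(\eta^J)$.

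Choose $\eta=X^{-\eps/C'}$, and then $J$ large. We find that $M(X)$ is the sum of the residues of $\zeta(w)\cZ(\kappa w,w)X^w/w$ in $\Re w>\vartheta$, up to $O(X^{\vartheta+\eps})$. This holds for all $X>0$, since $M$ vanishes near $0$. As $\vartheta>1$, we may form $\sum_d\mu(d)M(X/d)$, and we obtain
\begin{equation}\label{eq:residues}
N_{\kappa,1}(X)=\sum_{\Re w>\vartheta}\operatorname{Res}\ \cZ(\kappa w,w)\frac{X^w}w+O(X^{\vartheta+\eps}).
\end{equation}

For the first count the possible poles are
\[
w_1=3,\qquad w_2=\frac2\kappa,\qquad w_3=\frac5{2+\kappa},\qquad w_4=\frac3{1+\kappa}.
\]
They exceed $\vartheta$ exactly when $\kappa>\frac13$, $\kappa<\frac{10}7$, $\frac12<\kappa<\frac74$ and $\frac12<\kappa<1$ respectively. Outside these ranges the corresponding terms of the theorem are absorbed by the error.

By continuation from large $\Re u$, the residue of \eqref{eq:ZE} along $w=3$ is $2\pi\sum_\Lambda\delta^{-1}L^{-u-3}$ for $\Re u>0$. The poles at $w_2,w_3,w_4$ come from the terms $j=1,3,2$ of Lemma \ref{lm:cusp}, and are described by \eqref{eq:polar}. In our ranges the only coincidences are $w_2=w_1$ and $w_2=w_3$. The term $j=1$ has no pole along $w=2$, $w=3$ or $u+2w=5$, and the other terms have none along $u=2$. So at a coincidence the two residues simply add. The pole at $w_4$ is double, because $\cP(\phi_2,2\sigma-3)$ has a pole at $\sigma=3$. Returning to $B=X^t$, we get
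\begin{equation}\label{eq:constants}
\begin{aligned}
c_1&=\frac{2\pi}{3\zeta(3)}\sum_{\Lambda\text{ primitive}}\frac1{\delta L^{3+3\kappa}},&
c_3&=\frac{12\,\zeta(w_3-2)}{5(w_3-2)\zeta(w_3)}\,\cP\Big(\frac{g_3^{3-w_3}}\delta,\,7-2w_3\Big),\\
c_2&=\frac3\pi\,\cP(g_1^{-w_2},\,1+2w_2),&
c_4&=\frac{2\sqrt\pi\,\Gamma(\frac{w_4-1}2)\zeta(w_4-1)\,\langle g_1^{-1}g_2^{1-w_4}\rangle}{(s+t)\,\zeta(3)\,\Gamma(\frac{w_4}2)\,\zeta(w_4)}.
\end{aligned}
\end{equation}
The first is the constant of \cite{KT}. In the stated ranges $w_2>1$ and $1<w_3,w_4<2$. So both series $\cP$ converge and have positive terms. Since $\zeta<0$ on $(-1,1)$, we conclude that $c_2>0$, $c_3>0$ and $c_4<0$. \qed

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

With $\tilde W(z)=\int W(x)x^{z-1}dx$, we have for large $\Re z$
\begin{equation}\label{eq:mellin}
\int_0^\infty N_W(B)B^{-z-1}dB=\tilde W(z)\,\cZ(sz,tz).
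\end{equation}
Let $(u,w)=(sz,tz)$ with $\Re z>\gamma$. Then $u$, $w$ and $u+2w-3$ have real parts greater than $\Theta$. Adding the first and third gives $\Re(u+w)>\frac32+\Theta\ge2$, so Theorem \ref{thm:zeta} applies. The function $1/\zeta$ is moderate on $\Re z>\Theta$, by Littlewood's argument \cite[Section 14.2]{Tit}. Part (a) follows by Mellin inversion and a shift of contour.

For part (b) we must show that the zeros of $\zeta$ are not cancelled.

\begin{pr}\label{pr:poles}
Let $\rho$ be a nontrivial zero of $\zeta$. Then $\cG$ does not vanish identically on any of the lines $u=\rho$, $u+2w-3=\rho$ and $w=\rho$.
\end{pr}

\begin{proof}
\emph{The first two lines.} Let $A$ be a large integer, and write $p^\perp$ for the lattice of $\ell\in\Z^3$ orthogonal to $p$. We shall meet two families of functions $\psi_p$ on the unit circles of the $p^\perp$. Both satisfy $0<\psi_p\le1$ and $\|\psi_p\|_{C^j}\ll_j|p|^{-4}$. By \eqref{eq:epstein}, there is an $A_0\ge2$ such that for $A\ge A_0$ the series
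\[
\mathcal D_A(z)=\sum_{\pm p\text{ primitive}}\zeta_{p^\perp}(z;\psi_p^A)
\]
converges locally uniformly for $\Re z>0$, $z\ne2$.

First take $w=2A$ and $\psi_p=H^{-2}$, with $H$ as in \eqref{eq:HE}. Then $\cZ=\cZ^\red+\mathcal D_A(u)/(2\zeta(u))$, and $\cZ^\red$ converges for $\Re u>0$.

Next take $w=1-2A$ and $z=u+2w-3$. Epstein's functional equation reads
\[
F_w(\Lambda)=\pi^{w-3/2}\frac{\Gamma(\frac{3-w}2)}{\Gamma(\frac w2)}\cdot\frac1{2\delta}\sum_{\xi\in\cQ^*\setminus0}|\xi|^{w-3}.
\]
Among the $\xi$ are the multiples of the functionals $q\mapsto q(p)$, for primitive $p\in\Lambda$. By \eqref{eq:xi0}, they contribute to \eqref{eq:ZE} a nonzero constant times $\mathcal D_A(z)/\zeta(z)$, now with $\psi_p=\delta/\beta(p)^2$. The other $\xi$ have length $\gg1$. They contribute $O(y)$ to $F_w$, and so give a series that converges for $\Re z>0$.

In both cases it suffices to show that $\mathcal D_A(\rho)\ne0$ for some $A\ge A_0$. Suppose not. Then
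\begin{equation}\label{eq:vanish}
\sum_p\zeta_{p^\perp}\big(\rho;\psi_p^{A_0}h(\psi_p)\big)=0
\end{equation}
for all polynomials $h$. By \eqref{eq:epstein} and approximation in $C^j[0,1]$, it holds for all smooth $h$.

We use $h$ to isolate one orbit of $p$ under signed permutations. Below, $\varphi$ is the angle of $\ell$ from an axis of the rectangular lattice $p^\perp$. In the first case, \eqref{eq:HE} gives
\[
H^2=1,\quad 3+3\cos^2\varphi,\quad10\qquad\text{for }p=(1,0,0),\ (1,1,0),\ (1,1,1).
\]
All other orbits have $|p|^2\ge5$. For them $H^2\ge|p|^4/2>10$, as one sees by taking $v\perp p$ and using $\sum_{i\le j}m_{ij}^2\ge\frac12\sum_{i,j}m_{ij}^2$ for symmetric matrices. So we can isolate $p_0=(1,1,0)$. In the second case, \eqref{eq:delta} gives $\psi_p=1-\frac14\sin^22\varphi\ge\frac34$ for $p_0=(1,0,0)$, while $\psi_p\le\frac13$ outside the orbit of $p_0$.

The members of an orbit contribute equally to \eqref{eq:vanish}. So in either case $\zeta_{p_0^\perp}(\rho;\cdot)$ annihilates every smooth function of $\psi_{p_0}$. These functions include all trigonometric polynomials invariant under the isometries of $p_0^\perp$. The functional is itself invariant, so it vanishes on all smooth functions. Apply it to $(|g\ell|/|\ell|)^{-\rho}$ for invertible linear maps $g$. We find that the Epstein zeta function $\sum(m^2+y^2n^2)^{-z/2}$ vanishes at $z=\rho$ for every $y>0$. But as in Lemma \ref{lm:cusp}, its value is
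\[
2\sqrt\pi\,\frac{\Gamma(\frac{\rho-1}2)}{\Gamma(\frac\rho2)}\,\zeta(\rho-1)\,y^{1-\rho}+O(1)\qquad(y\to\infty),
\]
and $\zeta(\rho-1)\ne0$. This is a contradiction.

\emph{The third line.} For $w=\rho$ and large $\Re u$, the right side of \eqref{eq:ZE} is an ordinary Dirichlet series in $n=L^2$. We show that its coefficient is nonzero for every large prime $n\equiv5\pmod 8$. Let $p$ be a shortest vector of $\Lambda$, so that $|p|\ll n^{1/4}$. By Lemma \ref{lm:cusp} and \eqref{eq:xi0},
\[
F_\rho(\Lambda)=C_\rho L^{3-\rho}\,\delta^{(1-\rho)/2}\beta(p)^{\rho-3}+O_\rho(L/|p|^2),\qquad C_\rho\ne0.
\]
The lattices containing a given $p$ correspond to the representations of $n$, up to sign, by the binary form on $p^\perp$, which has discriminant $-4|p|^2$. There are twelve lattices with $|p|=1$, all with the same $\delta\ge\frac34$. There are none with $|p|^2=2$ or $3$, by congruences modulo $8$. For every other $\pm p$ there are at most two, since $n$ is prime.

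The error terms therefore total $O(n^{3/4})$, whereas $|L^{3-\rho}|\ge n$. We have $\beta(p)^2\ge\frac23|p|^4$. Also $\sum_{m\in\Z^3\setminus0}|m|^{-4}=16.53\ldots$ by \cite{JI}, and the terms with $|m|^2\le4$ account for more than $10.26$ of this. Hence
\[
\Big|\sum_{L^2=n}\delta^{(1-\rho)/2}\beta(p)^{\rho-3}\Big|\ge6\sqrt3-\frac32\sum_{|m|^2\ge5}|m|^{-4}>10.3-9.5,
\]
and the coefficient is nonzero.
\end{proof}

On each of these countably many lines, $\cG$ has only countably many zeros. Exclude the ratios $s/t$ for which the complex line through $(s,t)$ and the origin meets one of them. Exclude also $s/t=\frac13$. Then $(s+t)\gamma>2$, because equality would force $\Theta=\frac12$ and equality of the first two entries in the definition of $\gamma$.

Given $\gamma'<\gamma$, choose $\rho$ with $\Re\rho$ sufficiently close to $\Theta$. One of the numbers $\rho/s$, $(3+\rho)/(s+2t)$, $\rho/t$, call it $z_0$, has real part greater than both $\gamma'$ and $2/(s+t)$. It is then a nonreal pole of $\cZ(sz,tz)$. Choose $W$ with $\tilde W(z_0)\ne0$. An approximation as in (b) would continue \eqref{eq:mellin} to $\Re z>\gamma'$ with only real poles, which is impossible. For $N_{s,t}$, replace $\tilde W(z)$ by $1/z$. \qed

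\section{The Batyrev--Manin conjecture}\label{sec:BM}

For every ample class, the conjecture of \cite{BM} predicts $\sim cB^{3/t}$ points outside an exceptional set; the invariants are computed in \cite[Section 5]{KT}. Let $N^\red_{s,t}(B)$ count only the points outside $E$. In Section \ref{sec:proof} we proved \eqref{eq:residues} for this count as well, on the whole interior of the effective cone.

\begin{tm}\label{thm:red}
Let $t>0$ and $s>-t$, and put
\[
\vartheta'=\max\Big(\frac5{2s+2t},\ \frac{21}{6s+8t},\ \frac9{s+5t},\ \frac4{3t}\Big).
\]
Up to an error $O(B^{\vartheta'+\eps})$, the count $N^\red_{s,t}(B)$ is the sum of the residues of $\cZ^\red(sz,tz)B^z/z$ at those of the points $\frac3t$, $\frac3{s+t}$, $\frac5{s+2t}$ that exceed $\vartheta'$.
\end{tm}

For the anticanonical height $H_{0,3}$ the error is $O(B^{7/8+\eps})$. For $s>0$ the rightmost pole is at $3/t$. Its residue is $c_1B^{3/t}$, since $[y^w,\phi_1]$ has no pole at $w=3$. Together with Theorem \ref{thm:main}, this gives:

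\begin{co}
For all $s,t>0$ we have $N^\red_{s,t}(B)\sim c_1B^{3/t}$, so the conjecture holds over $\Q$ for $H_{s,t}$ with exceptional set $E$. The proportion of the points of height at most $B$ that lie on $E$ tends to $0$ if $s/t>2/3$, to $c_2/(c_1+c_2)$ if $s/t=2/3$, and to $1$ if $s/t<2/3$.
\end{co}

\end{document}
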